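# The ν=1 quantum Hall state in thick wide quantum wells: failure of the soft-mode phase boundary

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $\nu=1$ state of a symmetric wide quantum well, keeping two subbands in the lowest Landau level. Its phase boundary is usually placed at the subband splitting $\Delta_{sm}$ where the Hartree-Fock isomagnon goes soft. We prove that this criterion fails by an unbounded factor when the electron layers are thick. For layers of thickness $\lambda\gg\ell_0$ it gives $\Delta_{sm}\simeq2g\ln(\lambda/\ell_0)$, with $g$ of order $e^2/\epsilon_0\lambda$. The exact ground state, in the thermodynamic limit, remains polarized for all $\Delta\gg g$. Its isomagnon is sharp and has no roton minimum, and its chemical potential rises by at least $\Delta$, to leading order, across $\nu=1$. For $g\ll\Delta\ll g(\lambda/\ell_0)^2$ we obtain the energy and the upper subband population, $g/4\Delta$, with controlled errors. The polarization is therefore lost on the scale $g$, without the logarithm. The results concern spectral weights and thermodynamic quantities, and a strict spectral gap is not proved.

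## I. Introduction

Electrons in a wide GaAs well repel one another toward its two walls and form two coupled layers. The $\nu=1$ plateau of such a sample disappears when the splitting of the two lowest subbands becomes small [1], as it does in double wells [2].

The standard explanation treats the subband index as an isospin. The isomagnon of the polarized state has a roton minimum, which reaches zero at a critical splitting [3,4]. Abolfath, Belkhir and Nafari [5] derived the full isospin Hamiltonian of a wide well and computed this soft-mode line for realistic subbands. Unrestricted Hartree-Fock (HF) calculations find density waves beyond the line [6]. Fluctuation corrections have been built on the same mode [7]. Exact diagonalization of small bilayers suggests a first order transition, which departs from the soft-mode estimate at finite well width [8]. A recent analysis of the bilayer without tunneling stresses that no controlled theory beyond HF is available at this filling [9]. We know of none with tunneling that reaches the soft-mode line.

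In this article we give such a theory for thick layers. There the interaction is logarithmic between the magnetic length $\ell_0$ and the thickness $\lambda$, with strength $g$, and the soft-mode line lies at $2g\ln(\lambda/\ell_0)$. We show that the exact ground state is controlled by the small parameter $g/\Delta$, *uniformly in $\lambda$ and in the number of electrons*. Our bounds therefore hold on the soft-mode line and far below it, and they show that the predicted collapse does not occur there. We also prove that, for non-overlapping layers, the line is the exact boundary of HF theory over all Slater determinants. The error thus belongs to mean field theory itself.

The mechanism is the screening of an exchange logarithm, an effect familiar from weak magnetic fields [10]. Our lower bound on the energy completes a square, as in the theory of the charged Bose gas [11]. Positivity bounds have recently been applied numerically to quantum Hall systems [12]. Our upper bound uses the positivity of the sine-Gordon measure of a charge symmetric Coulomb gas [13]. Every estimate that we need is derived below.

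Throughout we assume full spin polarization and neglect disorder, Landau level mixing and higher subbands, as in Ref. [5].

In Section II we set up the Hamiltonian, and in Section III we determine its HF phase boundary. In Section IV we bound the exact ground state energy from both sides. In Section V we deduce the polarization, the collective mode and the chemical potential, and compare them with the HF predictions.

## II. Many body Hamiltonian of a wide well in the lowest Landau level

We measure lengths in units of $\ell_0$ and energies in units of $e^2/\epsilon_0\ell_0$. The plane is a square torus of side $L$ with $N=L^2/2\pi=J^2$ flux quanta, where $J$ is even. The real subband functions $\psi_S$ and $\psi_A$ are confined to the well and define the isospin states $\uparrow$ and $\downarrow$. Let

$$\rho_0=\tfrac12(\psi_S^2+\psi_A^2),\qquad \rho_x=\psi_S\psi_A,\qquad \rho_z=\tfrac12(\psi_S^2-\psi_A^2).\tag{1}$$

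The isopotential of Ref. [5], divided by $2\pi$, is

$$v_{\mu\mu'}(q)=\frac1q\iint dz\,dz'\,\rho_\mu(z)\rho_{\mu'}(z')e^{-q|z-z'|}=\frac1\pi\int dk\,\frac{\hat\rho_\mu^*(k)\hat\rho_{\mu'}(k)}{q^2+k^2}.\tag{2}$$

This matrix is positive semidefinite, and $v_{0x}=v_{xz}=0$ by reflection symmetry. We write $u=v_{xx}$. At $q=0$ the neutralizing background removes $v_{00}$ and $v_{0z}$, while $u$ and $v_{zz}$ keep their finite limits.

Let $\tau_{\bf q}$ be the unitary magnetic translation, so that $e^{-q^2/4}\tau_{\bf q}$ is the projected plane wave [14]. Let $\Omega$ be the state with all $\uparrow$ orbitals filled. For $\mu=0,x,z$ define

$$s_\mu({\bf q})=N^{-1/2}\Big[\sum_j\tau_{\bf q}(j)\sigma_j^\mu-\Big\langle\sum_j\tau_{\bf q}(j)\sigma_j^\mu\Big\rangle_\Omega\Big].\tag{3}$$

The Hamiltonian is

$$H=\Delta N_\downarrow+V,\qquad V=\frac12\sum_{\bf q}e^{-q^2/2}\sum_{\mu\mu'}v_{\mu\mu'}(q)\,s_\mu({\bf q})^\dagger s_{\mu'}({\bf q})\ \ge0.\tag{4}$$

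All corrections to the double well Hamiltonian are retained. Here $\Delta$ is the renormalized splitting $\Delta^B_{SAS}$ of Ref. [5]. It absorbs the Hartree shift and the one-body term produced by undoing normal ordering. A constant and a multiple of the particle number have been dropped.

We shall often use the Gaussian average

$${\rm Av}[F]=\frac1N\sum_{\bf q}e^{-q^2/2}F({\bf q})\ \longrightarrow\ \int\frac{d^2q}{2\pi}\,e^{-q^2/2}F({\bf q}).\tag{5}$$

Relations between intensive quantities are stated up to terms that vanish as $N\to\infty$ at fixed well and fixed $\Delta$. Any limit in the thickness is taken afterwards. The letter $C$ denotes constants independent of $N$, $\Delta$ and the well.

Three numbers characterize the well:

$$g=2\int\rho_x^2\,dz,\qquad \lambda^{-2}=\frac{\int(\rho_x')^2dz}{\int\rho_x^2\,dz},\qquad G=2\int\rho_0^2\,dz+v_{zz}(0)\ \ge g.\tag{6}$$

For $q\ne0$, Eq. (2) gives

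$$\frac g{q^2+\lambda^{-2}}\le u\le\min\Big(\frac g{q^2},\frac1q\Big),\qquad u\le v_{00}\le\frac G{q^2},\qquad v_{zz}\le G,\qquad|v_{0z}|\le\frac Gq.\tag{7}$$

The first inequality is Jensen's inequality for the weight $|\hat\rho_x(k)|^2$. The bound $u\le v_{00}$ holds because $\rho_0\pm\rho_x\ge0$.

By *thick wells* we mean a family with $\lambda\to\infty$ in which $g\lambda$ and $G\lambda$ stay between positive constants. Error terms for thick wells may depend on these constants. An example is a pair of non-overlapping half-sine lobes of width $w$, at any separation. It has $\rho_z=0$, $g=G=3/2w$ and $\lambda=\sqrt3\,w/2\pi$. The lobes may also overlap, provided $v_{zz}(0)=O(1/\lambda)$.

This limit is natural for a wide well. The Fang-Howard estimate [15] gives $\lambda\sim(a_B\ell_0^2)^{1/3}$, with $a_B$ the Bohr radius, so $\lambda/\ell_0$ grows as Landau level mixing is turned off. We use this estimate only as motivation.

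For thick wells, integrating the two bounds on $u$ gives

$$X\equiv{\rm Av}[u]=g\ln\lambda+O(g).\tag{8}$$

## III. Hartree-Fock phase boundary

The density matrix of a Slater determinant at $\nu=1$ can be expanded as $P=\frac12[1+\sum_{\mu,{\bf k}}m_\mu({\bf k})\tau_{\bf k}\sigma^\mu]$. Here $\mu=0,x,y,z$, and $\bf k$ runs over the $N^2$ inequivalent wave vectors nearest the origin. The conditions ${\rm tr}P=N$ and $P^2=P$ imply $m_0(0)=0$ and $\sum|m_\mu({\bf k})|^2=1$. The polarization is $m=m_z(0)$, and $\delta m_\mu$ denotes the deviation from $\Omega$.

Wick's theorem and the relation $\tau_{\bf p}^\dagger\tau_{\bf k}\tau_{\bf p}=e^{i{\bf p}\wedge{\bf k}}\tau_{\bf k}$ give

$$\frac EN=\frac\Delta2(1-m)+\frac12\sum e^{-k^2/2}v_{\mu\mu'}\delta m_\mu^*\delta m_{\mu'}+\frac14\sum F_\mu|m_\mu|^2+\sum F_{0z}\,{\rm Re}\,m_0^*m_z,\tag{9}$$

$$F_\mu({\bf k})=\sum_{\mu'}{\rm Av}_{\bf p}\big[v_{\mu'\mu'}(1\mp\cos{\bf p}\wedge{\bf k})\big],\qquad F_{0z}({\bf k})={\rm Av}_{\bf p}\big[v_{0z}(1-\cos{\bf p}\wedge{\bf k})\big].\tag{10}$$

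The upper sign applies when $\sigma^\mu$ and $\sigma^{\mu'}$ commute. In particular $F_z(0)=2X$.

Put $K_\mu=F_\mu+2v_{\mu\mu}e^{-k^2/2}$, with $v_{yy}=0$. To second order about $\Omega$ only $m_x$ and $m_y$ vary, with stiffnesses $\Delta-2X+K_x$ and $\Delta-2X+K_y$. The HF isomagnon energy is therefore

$$E_{HF}({\bf k})^2=[\Delta-2X+K_x({\bf k})]\,[\Delta-2X+K_y({\bf k})].\tag{11}$$

This is the dispersion of Refs. [4,5]. The $k$-dependent $v_{zz}$ term is printed in Ref. [5] with the opposite sign, but it is $O(G)$ and does not affect the asymptotics.

Since $v_{00}\ge u$, we have $K_y\ge2X$. Also $K_x\ge0$, and $K_x\le CG$ at $k=1$ by Eq. (7). The mode thus goes soft at

$$\Delta_{sm}=2X-\min_{\bf k}K_x({\bf k})=2X+O(G),\tag{12}$$

which is $2g\ln\lambda+O(g)$ for thick wells.

When $\rho_z=0$ this line is the exact HF boundary. Following Luttinger and Tisza [16], we insert the constraint $\sum|m_\mu|^2=1$ in Eq. (9) and obtain

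$$\frac EN-\frac X2=\frac\Delta4(1-m)^2+\frac14\sum_{(\mu,{\bf k})\ne(z,0)}[\Delta-2X+K_\mu({\bf k})]\,|m_\mu({\bf k})|^2.\tag{13}$$

In this case $K_0\ge K_x$ for ${\bf k}\neq0$, and $K_z=K_y$. Every coefficient is then positive for $\Delta>\Delta_{sm}$, and $\Omega$ is the unique minimizer among all determinants. Below the line $\Omega$ is unstable.

For any well we can also follow the HF state below the line. Drop the nonnegative $(0,z)$ block of $V$. The remaining interaction terms in Eq. (9) are all nonnegative, so $E/N\ge\frac\Delta2(1-m)+\frac X2m^2$.

For the reverse bound, give the Landau gauge orbitals the isospin $(\pm\sqrt{1-m^2},0,m)$, changing the sign after every $J$ orbitals. The harmonics of this square wave have $k\ge\sqrt{\pi/2}$ and weights $O(k^{-2})$. Since $F_x\le CG\ln(2+k)$, this state attains the lower bound within $CG$. Minimizing over $m$ gives

$$\frac{E_{HF}^{\min}}N=\frac X2\Big[1-\Big(1-\frac\Delta{2X}\Big)_+^2\Big]+O(G),\qquad m_{HF}=\min\Big(1,\frac\Delta{2X}\Big)+O\big(\sqrt{G/X}\big),\tag{14}$$

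where $(y)_+=\max(y,0)$.

## IV. Ground state energy of the interacting system

Let $e(\nu)$ be the exact ground state energy per flux quantum, and write $e=e(1)$. We shall compare it with the zero-point energy of a mode that contains no exchange terms:

$$\omega_q=\sqrt{\Delta^2+2\Delta u(q)},\qquad e_B=\tfrac12{\rm Av}[\omega_q-\Delta].\tag{15}$$

Our small parameter is $\varepsilon=G/\Delta$. Whenever it appears, it is assumed smaller than an absolute constant. The function $A_q=\omega_q/\Delta-1$ satisfies $A_q\le\min(\varepsilon/q^2,\sqrt{2\varepsilon}/q)$. Splitting the integrals at $q=\sqrt\varepsilon$ gives

$${\rm Av}[A]\le C\varepsilon\ln\frac1\varepsilon,\quad{\rm Av}\Big[\frac{A^2}{1+A}\Big]\le C\varepsilon,\quad{\rm Av}\Big[\frac{A}{q(1+A)}\Big]\le C\sqrt\varepsilon,\quad{\rm Av}\Big[\frac{q^2A^2}{1+A}\Big]\le C\varepsilon^2\ln\frac1\varepsilon.\tag{16}$$

None of these bounds depends on $\lambda$.

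### A. Lower bound

Let $b_{\bf q}=N^{-1/2}\sum_j\tau_{\bf q}(j)\,(|{\uparrow}\rangle\langle{\downarrow}|)_j$. Then, exactly,

$$s_x({\bf q})=b_{\bf q}+b_{-\bf q}^\dagger,\qquad[b_{\bf q},b_{\bf q}^\dagger]=\hat m\equiv(N_\uparrow-N_\downarrow)/N.$$

Let $c_\sigma({\bf r})$ be the lowest Landau level field and ${\cal K}({\bf r},{\bf r}')=\{c_\sigma({\bf r}),c_\sigma^\dagger({\bf r}')\}$. The modulus of $\cal K$ is bounded by the periodization of $e^{-|{\bf r}-{\bf r}'|^2/4}/2\pi$, and ${\cal K}({\bf r},{\bf r})\to1/2\pi$.

The Fourier transform of $c_\uparrow^\dagger({\bf r})c_\downarrow({\bf r})$ is $\sqrt N e^{-q^2/4}b_{\bf q}$. Parseval's identity gives

$$\sum_{\bf q}e^{-q^2/2}b_{\bf q}^\dagger b_{\bf q}=2\pi\int d^2r\,(c_\downarrow^\dagger c_\downarrow)(c_\uparrow c_\uparrow^\dagger)\le\min(N_\downarrow,\,N-N_\uparrow).\tag{17}$$

The inequality holds because the two factors in the integrand commute and each lies between $0$ and ${\cal K}({\bf r},{\bf r})$.

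Now set $\alpha_{\bf q}=(\omega_q+\Delta)b_{\bf q}+(\omega_q-\Delta)b_{-\bf q}^\dagger$. Expanding the square and combining $\bf q$ with $-\bf q$, we find the operator identity

$${\rm Av}\Big[\Delta\,b^\dagger b+\frac u2s_x^\dagger s_x\Big]=\frac1{4\Delta}{\rm Av}[\alpha^\dagger\alpha]+\hat m\,e_B.\tag{18}$$

Consider a ground state $\Psi$ at filling $\nu=1+\delta$. Let $n_<$ be the expectation of the right side of Eq. (17), divided by $N$. Then $\langle N_\downarrow\rangle/N=n_<+\delta_+$ and $\langle\hat m\rangle=1-|\delta|-2n_<$. We drop the $(0,z)$ block of $V$ and use Eqs. (17) and (18):

$$e(1+\delta)-\Delta\delta_+\ge(1-|\delta|-2n_<)\,e_B+\frac1{4\Delta}{\rm Av}\big[\|\alpha_{\bf q}\Psi\|^2\big].\tag{19}$$

Since $V\ge0$, the left side is also at least $\Delta n_<$. Eliminating $n_<$ gives a bound valid for every well and every $\Delta>0$:

$$e(1+\delta)\ge\Delta\delta_++\frac{(1-|\delta|)\,e_B}{1+2e_B/\Delta}.\tag{20}$$

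### B. Upper bound

The trial state must suppress fluctuations of the interlayer charge on all scales up to $\lambda$. We build it from localized orbitals and a Jastrow factor.

*Localized orbitals.* Let $a=\sqrt{2\pi}$. Landau gauge orbitals have centers spaced by $a/J$. Let $w_0$ be the normalized equal-weight sum of $J$ consecutive orbitals, and let $w_{\bf R}$ be its magnetic translates by ${\bf R}\in a\mathbb Z^2$. One elementary translation advances the block by $J$ orbitals, and the other multiplies the $j$th orbital by $e^{2\pi ij/J}$. The $w_{\bf R}$ therefore form an orthonormal basis.

The diagonal elements of $\tau_{\bf q}$ are $\langle w_{\bf R}|\tau_{\bf q}|w_{\bf R}\rangle=e^{-i{\bf q}\cdot{\bf R}}f({\bf q})$. The operator $\tau_{\bf q}$ shifts the block by $|q_y|$ and multiplies it by a phase that varies by at most $a|q_x|$. Hence $1-|f|^2\le C\min(1,q)$.

Take a state $\chi$ with one electron in each $w_{\bf R}$. Write $\zeta_{\bf R}=\sigma^x_{\bf R}$ and $n_{\bf R}=(1-\sigma^z_{\bf R})/2$, and suppose that $\langle n_{\bf R}\rangle=n_\chi$ on every site. A hop from $\bf R$ to ${\bf R}'$ is possible only into an isospin singlet, and different hops lead to orthogonal states. For a Hermitian isospin matrix $T$ it follows that

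$$\Big\|\sum_j\tau_{\bf q}(j)T_j\chi\Big\|^2=|f|^2\Big\|\sum_{\bf R}e^{-i{\bf q}\cdot{\bf R}}T_{\bf R}\chi\Big\|^2+2\sum_{{\bf R}\ne{\bf R}'}|\langle w_{{\bf R}'}|\tau_{\bf q}|w_{\bf R}\rangle|^2\,\|\Pi_{{\bf RR}'}T_{\bf R}\chi\|^2,\tag{21}$$

where $\Pi_{{\bf RR}'}$ projects on the singlet. By unitarity, the squared hopping amplitudes out of each site sum to $1-|f|^2$.

The part of $\chi$ in which two given sites are not both $\uparrow$ has norm at most $\sqrt{2n_\chi}$. Thus $2\|\Pi T\chi\|^2\le4n_\chi$ for $T=1$ or $\sigma^z$. For $T=\sigma^x$ the bound is $\beta\equiv(1+2\sqrt{n_\chi})^2$.

The subtraction in Eq. (3) cancels the diagonal part of $s_0$. It reduces the diagonal part of $s_z$ to $-2fN^{-1/2}\sum e^{-i{\bf q}\cdot{\bf R}}n_{\bf R}$. The Gaussian average of the squared norm of this term is at most $Cn_\chi$, by Parseval's identity in each Brillouin zone. Using Eq. (7), the $(0,z)$ block of $\langle V\rangle/N$ is at most

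$${\rm Av}\big[v_{00}\langle s_0^\dagger s_0\rangle+v_{zz}\langle s_z^\dagger s_z\rangle\big]\le CGn_\chi.\tag{22}$$

For the remaining channel, with $\zeta_{\bf q}=N^{-1/2}\sum e^{-i{\bf q}\cdot{\bf R}}\zeta_{\bf R}$, we have

$$\langle s_x^\dagger s_x\rangle\le|f|^2\langle|\zeta_{\bf q}|^2\rangle+(1-|f|^2)\beta.\tag{23}$$

*Jastrow factor.* Group the sites into dimers $D=\{{\bf R},{\bf R}'\}$ along the $x$ axis, and put

$$\eta_D=(\zeta_{\bf R}+\zeta_{{\bf R}'})/\sqrt2,\qquad\xi_D=(\zeta_{\bf R}-\zeta_{{\bf R}'})/\sqrt2.$$

Let $\cal B$ be the Brillouin zone of the dimer lattice, and let $\tilde A$ be the periodic function equal to $A_q$ in $\cal B$. Let $\mathsf A$ be the positive definite convolution matrix with eigenvalues $\tilde A$. Its diagonal element $\bar A$ is at most $C\varepsilon\ln(1/\varepsilon)$ by Eq. (16). In the basis $\zeta_{\bf R}=\pm1$ we choose

$$\chi(\zeta)\propto\exp\big(-\tfrac14\,\eta\cdot\mathsf A\eta\big).\tag{24}$$

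Write $\chi^2$ as the average of $e^{i\phi\cdot\eta}$ over a Gaussian field $\phi$ of covariance $\mathsf A$. Summing over the $\zeta_{\bf R}$ leaves the density

$$p(\phi)\propto e^{-\phi\cdot\mathsf A^{-1}\phi/2}\prod_D\cos^2(\phi_D/\sqrt2).$$

The pairing into dimers is what makes this density nonnegative. Gaussian integration gives

$$\langle\phi\phi^T\rangle_p=\mathsf A-\mathsf A\langle\eta\eta^T\rangle\mathsf A\ \le\mathsf A.\tag{25}$$

We bound the left side from below. Integration by parts gives $\langle\phi_D\,\partial_{D'}\ln p\rangle=-\delta_{DD'}$. The Schwarz inequality then yields the Cramér-Rao bound $\langle\phi\phi^T\rangle\ge I^{-1}$, where

$$I=\langle\nabla\ln p\,\nabla\ln p^T\rangle=\langle-\nabla\nabla^T\ln p\rangle=\mathsf A^{-1}+\kappa,\qquad\kappa=\langle\sec^2(\phi_D/\sqrt2)\rangle_p\ge1.$$

Moreover $1/\kappa=\langle\cos^2(\phi_D/\sqrt2)\rangle'$, where the prime means that the cosine factor at $D$ is omitted from $p$. Equation (25) also holds for the primed measure, with $\eta_D=0$. Therefore $1/\kappa\ge1-\langle\phi_D^2\rangle'/2\ge1-\bar A/2$.

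In Fourier space the two relations read $\tilde A-\tilde A^2\langle|\eta_{\bf q}|^2\rangle\ge\tilde A/(1+\kappa\tilde A)$, with $\eta_{\bf q}$ the unitary Fourier transform on the dimer lattice. This gives a bound of Debye-Hückel form at every wave vector:

$$\langle|\eta_{\bf q}|^2\rangle\le\frac\kappa{1+\tilde A({\bf q})}.\tag{26}$$

*Upper subband population.* With all other sites fixed, $\zeta_{\bf R}$ has weight $e^{-h\zeta_{\bf R}}$. The field $h=(\mathsf A\eta)_D/\sqrt2-\bar A\zeta_{\bf R}/2$ does not depend on $\zeta_{\bf R}$. Since $\sigma^z_{\bf R}$ flips $\zeta_{\bf R}$, we have $\langle\sigma_{\bf R}^z\rangle=\langle{\rm sech}\,h\rangle$, and so $n_\chi\le\langle h^2\rangle/4$.

Furthermore $\langle h\zeta_{\bf R}\rangle=-\langle h\tanh h\rangle\ge-\langle h^2\rangle$, which implies $\frac12\langle(\mathsf A\eta)_D^2\rangle\ge(1-\bar A)\langle h^2\rangle$. Equations (26) and (16) now give

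$$n_\chi\le\frac\kappa{1-\bar A}\int_{\cal B}\frac{d^2q}{2\pi}\,\frac{A^2}{4(1+A)}\le C\varepsilon.\tag{27}$$

*Total energy.* The weight $\chi^2$ is even in each $\xi_D$ separately. The two-site estimate used after Eq. (21) gives $\langle\xi_D^2\rangle\le\beta$. Hence

$$\langle|\zeta_{\bf q}|^2\rangle\le\cos^2(q_xa/2)\langle|\eta_{\bf q}|^2\rangle+\sin^2(q_xa/2)\,\beta.$$

Put $\theta=|f|^2\cos^2(q_xa/2)$, so that $1-\theta\le C\min(1,q)$. Equations (23) and (26) become

$$\langle s_x^\dagger s_x\rangle\le\frac\kappa{1+\tilde A}+(1-\theta)\Big[\beta-1+\frac{\tilde A}{1+\tilde A}\Big].\tag{28}$$

The last term contributes at most $CG\sqrt\varepsilon$ to the energy. Indeed $\beta-1\le C\sqrt\varepsilon$. Inside $\cal B$ we use $u(1-\theta)\le CG/q$ and the third bound in Eq. (16). Outside $\cal B$ we use $u\le CG$ and the fact that $\tilde A$ has mean $\bar A$.

It remains to add $\Delta n_\chi$ to $\frac12{\rm Av}[\kappa u/(1+\tilde A)]$. Inside $\cal B$ the integrands combine exactly, because $u=\Delta A(2+A)/2$:

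$$\frac{\Delta A^2}{4(1+A)}+\frac u{2(1+A)}=\frac{\omega_q-\Delta}2.\tag{29}$$

Three small corrections arise:

1. The factors $\kappa$ and $(1-\bar A)^{-1}$ cost at most $CG\varepsilon\ln^2(1/\varepsilon)$.
2. Inserting the weight $e^{-q^2/2}$ in Eq. (27) costs at most $CG\varepsilon\ln(1/\varepsilon)$, by the last bound in Eq. (16).
3. Outside $\cal B$, the inequality $u/2\le(\omega_q-\Delta)/2+u^2/4\Delta$ costs at most $CG\varepsilon$.

Together with Eq. (22), this proves $e\le e_B+CG\sqrt\varepsilon$. Equation (20) gives $e\ge e_B-2e_B^2/\Delta$, and $e_B\le CG\ln(1/\varepsilon)$. We conclude that, for every well with small $\varepsilon$,

$$\boxed{\ |e-e_B|\le C\Delta\,\varepsilon^{3/2}.\ }\tag{30}$$

## V. Collective modes and the phase boundary

In this section $\Psi$ is any exact ground state at $\nu=1$, $E_0$ is its energy, and $n=\langle N_\downarrow\rangle/N$.

### A. Isospin polarization

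Vary $\Delta$ at fixed isopotential. The variational principle gives $e|_{\Delta'}\le e|_\Delta+(\Delta'-\Delta)n$, so $n$ lies between the forward and backward difference quotients of $e$.

Direct differentiation gives $|\partial_\Delta^2e_B|={\rm Av}[u^2/2\omega^3]\le C\varepsilon/\Delta$. Choosing $\Delta'=\Delta(1\pm\varepsilon^{1/4})$ and using Eq. (30), we obtain

$$\boxed{\ \Big|\,n-{\rm Av}\Big[\frac{A^2}{4(1+A)}\Big]\Big|\le C\varepsilon^{5/4}.\ }\tag{31}$$

The average here is $\partial_\Delta e_B$. In particular $n\le C\varepsilon$.

### B. Isomagnon spectrum

Let $S({\bf q},E)$ be the exact dynamic structure factor of the interlayer density, that is, the spectral measure of $H-E_0$ in the state $s_x({\bf q})\Psi$.

Its total weight is close to one. Equation (17) gives ${\rm Av}[\|b_{\bf q}\Psi\|^2]\le n$, and $\|b_{\bf q}^\dagger\Psi\|^2=1-2n+\|b_{\bf q}\Psi\|^2$. Therefore ${\rm Av}[(\|s_x\Psi\|-1)^2]\le C\varepsilon$.

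To locate this weight, we first combine Eqs. (19) and (30):

$${\rm Av}\big[\|\alpha_{\bf q}\Psi\|^2\big]\le4\Delta\,(e-e_B+2ne_B)\le C\Delta^2\varepsilon^{3/2}.\tag{32}$$

Next, $[\Delta N_\downarrow,s_x({\bf q})]=\omega_qs_x({\bf q})-\alpha_{\bf q}$, and so

$$(H-E_0-\omega_q)\,s_x({\bf q})\Psi=-\alpha_{\bf q}\Psi+[V,s_x({\bf q})]\Psi.\tag{33}$$

We must show that the last term contains no $\ln\lambda$. Let $\hat\sigma^\mu({\bf r})=c^\dagger({\bf r})\sigma^\mu c({\bf r})$. By Parseval's identity, ${\rm Av}[\|[V,s_x]\Psi\|^2]$ is $(2\pi)^2$ times the spatial mean of $\|[V,\hat\sigma^x({\bf r})]\Psi\|^2$. Moving the density operators to the right gives

$$[V,\hat\sigma^x({\bf r})]=\sum_\mu\int d^2r'\,[\hat\sigma^\mu({\bf r}'),\hat\sigma^x({\bf r})]\,\Phi_\mu({\bf r}')+\frac12\sum_{{\bf p},\mu\mu'}e^{-p^2/2}v_{\mu\mu'}\big[s_\mu(-{\bf p}),[s_{\mu'}({\bf p}),\hat\sigma^x({\bf r})]\big],\tag{34}$$

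where $\Phi_\mu({\bf r})=N^{-1/2}\sum_{{\bf p},\mu'}e^{i{\bf p}\cdot{\bf r}-p^2/4}v_{\mu\mu'}s_{\mu'}({\bf p})$ is the fluctuating potential.

Consider the first term. Its commutator has norm at most $C|{\cal K}({\bf r},{\bf r}')|$. For $\mu=0$ and $\mu=x$ the integral of this commutator over ${\bf r}'$ vanishes, so we may replace $\Phi_\mu({\bf r}')$ by $\Phi_\mu({\bf r}')-\Phi_\mu({\bf r})$. Only potential differences enter.

Since $v$ is positive semidefinite,

$$\Big\|\sum_{\mu'}v_{\mu\mu'}s_{\mu'}\Psi\Big\|^2\le v_{\mu\mu}\sum_{\mu'\mu''}v_{\mu'\mu''}\langle s_{\mu'}^\dagger s_{\mu''}\rangle.$$

The Gaussian average of the last sum is $2\langle V\rangle/N\le2e$. For $\mu=0,x$ we have $|e^{i{\bf p}\cdot{\bf y}}-1|^2v_{\mu\mu}\le Gy^2$. The spatial mean of $\|[\Phi_\mu({\bf r}+{\bf y})-\Phi_\mu({\bf r})]\Psi\|^2$ is therefore at most $2Ge\,y^2$. Likewise the mean of $\|\Phi_z\Psi\|^2$ is at most $2Ge$. Integrating over $\bf y$ against the Gaussian bound on $\cal K$, Minkowski's inequality shows that the first term of Eq. (34), applied to $\Psi$, has root mean square norm at most $C\sqrt{Ge}$.

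The second term is a one-body operator, so its norm is at most the trace norm of its kernel. The kernel of $\hat\sigma^x({\bf r})$ is $|{\bf r}\rangle\langle{\bf r}|\sigma^x$, with $|{\bf r}\rangle$ a coherent state.

For $\mu=\mu'=0$ or $x$, the double commutator consists of differences between this kernel and its translates by a distance $p$. Its trace norm is at most $Cp/N$. In the other channels the trace norm is at most $C/N$. By Eq. (7), the second term is bounded by $CG\,{\rm Av}[1+1/p]\le CG$.

Altogether,

$${\rm Av}\big[\|[V,s_x]\Psi\|^2\big]\le CG(e+G)\le C\Delta^2\varepsilon^2\ln(1/\varepsilon).\tag{35}$$

Inserting Eqs. (32) and (35) in Eq. (33), we arrive at

$$\boxed{\ {\rm Av}\Big[\int(E-\omega_q)^2\,S({\bf q},dE)\Big]\le C\Delta^2\varepsilon^{3/2}.\ }\tag{36}$$

In this mean square sense the exact isomagnon is a sharp mode at $\omega_q$. This dispersion is monotonic in $q$ and never falls below $\Delta$. The averaged weight at energies below $\Delta/2$ is at most $C\varepsilon^{3/2}$, which includes any Bragg peak of an interlayer density wave.

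### C. Chemical potential

For $0<\delta<1$, let $\mu_+$ and $\mu_-$ be the mean chemical potentials on the filling intervals $[1,1+\delta]$ and $[1-\delta,1]$. Equations (20) and (30) give

$$\boxed{\ \mu_+-\mu_-=\frac{e(1+\delta)+e(1-\delta)-2e(1)}\delta\ge\Delta\Big[1-C\varepsilon\ln\frac1\varepsilon-\frac{C\varepsilon^{3/2}}\delta\Big].\ }\tag{37}$$

With $\delta=\varepsilon^{3/4}$, the chemical potential rises by at least $\Delta(1-C\varepsilon^{3/4})$ within a filling window that shrinks to $\nu=1$ as $\varepsilon\to0$.

### D. Thick wells

For thick wells $\varepsilon$ is of order $y=g/\Delta$. If $u=g/q^2$, then $1+A=\sqrt{1+y/t}$ with $t=q^2/2$, and

$$\int_0^\infty dt\,e^{-t}A=\frac y2\Big[\ln\frac4y+1-\gamma_E\Big]+O(y^2\ln y),\qquad\int_0^\infty dt\,\frac{A^2}{1+A}=y,$$

where $\gamma_E$ is Euler's constant. Inserting $e^{-t}$ in the second integral changes it by $O(y^2\ln y)$.

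By Eq. (7), the true $u$ lies between $g/q^2$ and the same function with $t$ shifted by $1/2\lambda^2$. Both integrands increase with $u$ and are bounded by $\sqrt{y/t}$. The shift thus changes the integrals by $O(\sqrt y/\lambda)$. Equations (30) and (31) become

$$e=\frac g4\Big[\ln\frac{4\Delta}g+1-\gamma_E+O\Big(\sqrt{\frac g\Delta}+\frac1\lambda\sqrt{\frac\Delta g}\Big)\Big],\tag{38}$$

$$n=\frac g{4\Delta}\Big[1+O\Big(\Big(\frac g\Delta\Big)^{1/4}+\frac1\lambda\sqrt{\frac\Delta g}\Big)\Big].\tag{39}$$

The errors vanish throughout $g\ll\Delta\ll g\lambda^2$, a window that contains the soft-mode line. The logarithm in the HF energy, $\ln\lambda$, has been replaced by $\frac12\ln(\Delta/g)$. Physically, virtual intersubband transitions screen the interlayer charge beyond a distance of order $\sqrt{\Delta/g}$.

Table I compares the two theories at $\Delta=x\Delta_{sm}$. For any fixed $x>0$, $\varepsilon$ is of order $1/\ln\lambda$ and tends to zero. At $x=1$ the HF mode has collapsed at every fixed $k\ne0$, while the exact mode stays at $\Delta$.

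**Table I.** Leading behavior for thick wells at $\Delta=x\Delta_{sm}$, with $x>0$ fixed and $\lambda\to\infty$.

| | Hartree-Fock | Exact |
|---|---|---|
| Energy per electron | $\frac12[1-(1-x)_+^2]\,g\ln\lambda$ | $\frac14\,g\ln\ln\lambda$ |
| Polarization $1-2n$ | $\min(1,x)$ | $1-1/(4x\ln\lambda)$ |
| Isomagnon energy divided by $\Delta$ | $\sqrt{1-1/x}$, unstable for $x<1$ | $1$, in the sense of Eq. (36) |

Equations (31), (36) and (37) restrict where the $\nu=1$ state can break down. Whenever $\Delta/g\to\infty$, the polarization tends to one, the soft spectral weight tends to zero, and the step in the chemical potential persists. A transition that removes a finite fraction of any of these features must therefore lie at

$$\Delta=O(g)=O\Big(\frac{\Delta_{sm}}{\ln\lambda}\Big).\tag{40}$$

For the polarization, which is the diagnostic used in exact diagonalization [8], this scale is sharp. By concavity of the energy, $n$ does not increase with $\Delta$. Equation (39) then shows that $n$ crosses a small fixed value $n_*$ at

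$$\Delta_*=\frac g{4n_*}\big[1+O(n_*^{1/4})\big]\qquad(\lambda\to\infty),\tag{41}$$

and is at least $n_*$ for all smaller $\Delta$. Equation (14) places the same crossing at $2(1-2n_*)\,g\ln\lambda$.

## VI. Conclusion

We have obtained the ground state energy, polarization and isomagnon spectrum of a wide well at $\nu=1$, with errors controlled by $G/\Delta$ uniformly in the system size and the layer thickness. For thick layers the soft-mode line lies well inside the range of these bounds. The exact state there is polarized, has a sharp isomagnon at $\sqrt{\Delta^2+2\Delta u(q)}$, and shows a step in the chemical potential. The soft-mode criterion overestimates the splitting needed to maintain these properties by a factor that grows as $\ln(\lambda/\ell_0)$. No choice of Slater determinant repairs the error.

Three limitations remain. We have not proved a strict spectral gap, since low-lying states of total weight $O(\varepsilon^{3/2})$ are not excluded. We have not identified the phase, or the order of any transition, at $\Delta\lesssim g$. Finally, the samples of Ref. [1] have $\lambda$ of order $\ell_0$, so our asymptotic formulas do not give a numerical boundary for them.
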